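# A short proof of Kramer's autocorrelation formula for dispersion-free fiber

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kramer found a closed form for the autocorrelation function of a dispersion-free optical fiber with distributed amplification. His proof rests on the Cameron–Martin evaluation of quadratic Wiener integrals. We prove the full formula from scratch. One finite-dimensional Gaussian integration by parts shows that the required moments solve a linear equation $f''=Mf$ with a constant $2\times2$ matrix $M$. The hyperbolic functions in the formula come from solving this equation. The same argument gives every joint moment of any number of output samples.

## 1. The theorem

Throughout, $j=\sqrt{-1}$. A bar denotes complex conjugation, $\top$ the transpose, and $\dagger$ the conjugate transpose. A standard complex Wiener process is $(W_R+jW_I)/\sqrt2$, where $W_R$ and $W_I$ are independent standard real Wiener processes.

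Fix a Kerr coefficient $\gamma\in\mathbb R$, a noise level $K\ge0$ and a launch signal $u_0(\cdot)$. In the model of [1], the signal at distance $z\ge 0$ and time $t$ is

$$
U(z,t)=\big(u_0(t)+\sqrt K\,W(z,t)\big)\exp\Big(j\gamma\int_0^z\big|u_0(t)+\sqrt K\,W(s,t)\big|^2\,ds\Big).
$$

The noises at two times $t,t'$ are jointly Wiener with correlation $\rho\in[-1,1]$. As in [1, App. E], this means that

$$
W(\cdot,t')=\rho\,W(\cdot,t)+r\,\widetilde W(\cdot),\qquad r=\sqrt{1-\rho^2},
$$

where $W(\cdot,t)$ and $\widetilde W$ are independent standard complex Wiener processes.

Put $x=u_0(t)$, $y=u_0(t')$ and $\mu=-j\gamma Kr$ (this is $2c$ in [1]). Write

$$
S=\operatorname{sech}(z\sqrt\mu)=S_R+jS_I,\qquad
T=\frac{\tanh(z\sqrt\mu)}{\sqrt\mu}=T_R+jT_I
$$

in real and imaginary parts, with $T=z$ if $\mu=0$.

**Theorem (Kramer [1, Theorem 1]).** *The autocorrelation $A(t,t')=\mathbb E\big[U(z,t)\overline{U(z,t')}\big]$ is*

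$$
\begin{aligned}
A(t,t')={}&|S|^2\left[K\rho\,T_R+\Big(S_Rx+j\frac{S_I}{r}(x-\rho y)\Big)\overline{\Big(S_Ry+j\frac{S_I}{r}(y-\rho x)\Big)}\right]\\
&\times\exp\Big(j\gamma T_R\big(|x|^2-|y|^2\big)-\gamma\frac{T_I}{r}\big(|x|^2+|y|^2-2\rho\operatorname{Re}(x\bar y)\big)\Big).
\end{aligned}\tag{1}
$$

*At $\rho=\pm1$, the quotients $S_I/r$ and $T_I/r$ stand for their limits $\gamma Kz^2/2$ and $\gamma Kz^3/3$.*

## 2. Previous work and what is new

The only proof of (1) that I know of is Kramer's [1, Apps. B–E]. It has three stages.

1. It quotes the Sturm–Liouville formula of Cameron and Martin [2] for quadratic Wiener integrals, extended to complex parameters by the arguments of [3].
2. It approximates a Dirac mass to deduce a corrected form of a three-parameter identity of Mecozzi [4].
3. It rotates the noise into four independent real Wiener processes and applies the identity to each. It then recombines the resulting twelve coefficients into a moment generating function and differentiates.

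The statistics of a *single* sample are due to Mecozzi [4]. They were rederived by path integrals [5] and by a recursion and a Fokker–Planck equation [6]. Ho [7] treated the nonlinear phase of one sample by a Karhunen–Loève expansion.

Multidimensional Cameron–Martin formulas for real exponents are also known. They are obtained from filtering theory [8], or from Itô calculus and a matrix Riccati equation [9, App. A].

**What is new here is the proof.** It replaces all three stages above with one identity, equation (5), and it quotes no evaluation of a Wiener integral. It also needs none of the ingredients of the Itô–Riccati method: stochastic integrals, a guessed solution, a nonlinear differential equation, or a check that a local martingale is a martingale. The only random exponential has modulus one, so integrability is immediate and no analytic continuation is needed.

The tools are classical. Gaussian integration by parts is often called Stein's lemma [10]. Its path-space form goes back to Cameron [11] and is known in physics as the Furutsu–Novikov formula. We use only the finite-dimensional form and include its proof. Formula (7) is of Cameron–Martin type, and expressing such a quantity through a mean and a covariance, as in Step 3, parallels [8].

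## 3. The proof

### Notation

Set

$$
v=\begin{pmatrix}x\\y\end{pmatrix},\quad
L=\sqrt K\begin{pmatrix}1&0\\ \rho&r\end{pmatrix},\quad
\Gamma=LL^\top=K\begin{pmatrix}1&\rho\\ \rho&1\end{pmatrix},\quad
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$

With $B_s=(W(s,t),\widetilde W(s))^\top$, define

$$
V_s=v+LB_s,\qquad \Phi=\exp\Big(j\gamma\int_0^zV_\tau^\dagger JV_\tau\,d\tau\Big),\qquad Z=\mathbb E[\Phi].
$$

Then $A(t,t')$ is the $(1,2)$ entry of $\mathbb E[V_zV_z^\dagger\Phi]$. We have $|\Phi|=1$, and every moment of $V_s$ is bounded for $s\in[0,z]$. This justifies each use of Fubini's theorem below.

Let $M=-j\gamma\Gamma J$. Define the matrices $\cosh(z\sqrt M)$ and $\sinh(z\sqrt M)/\sqrt M$ by their power series,

$$
\mathbf C=\sum_{k\ge0}\frac{z^{2k}M^k}{(2k)!},\qquad
\mathbf H=\sum_{k\ge0}\frac{z^{2k+1}M^k}{(2k+1)!}.
$$

The eigenvalues $\pm\mu$ of $M$ lie on the imaginary axis, whereas $\cosh(z\sqrt\lambda)$ can vanish only for negative real $\lambda$. So $\mathbf C$ is invertible, and we put $\mathbf S=\mathbf C^{-1}$ and $\mathbf T=\mathbf S\mathbf H$. All these matrices commute with each other and with $M$. The usual rules for differentiating sech and tanh in $z$ therefore apply:

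$$
\mathbf S'=-M\mathbf T\mathbf S,\qquad \mathbf T'=\mathbf S^2. \tag{2}
$$

For a function $F$ of $w\in\mathbb C^2$, let $\bar\partial F$ be the column vector with entries $\partial F/\partial\bar w_k=\tfrac12(\partial F/\partial\operatorname{Re}w_k+j\,\partial F/\partial\operatorname{Im}w_k)$.

### Step 1. Integrate by parts

Formula (1) is trivial at $z=0$, so let $0<s\le z$. Put $N=V_s-v=LB_s$. The density $\varphi(\zeta)\propto e^{-|\zeta|^2/s}$ of $B_s$ satisfies $\zeta\varphi=-s\,\bar\partial\varphi$. Ordinary integration by parts and the chain rule give

$$
\mathbb E[N\,F(N)]=s\,\Gamma\;\mathbb E[\bar\partial F(N)] \tag{3}
$$

for every smooth $F$ that, together with its first derivatives, has polynomial growth.

Define a process $V^\circ$ by

$$
V_\tau=V^\circ_\tau+\frac{\min(s,\tau)}{s}\,N .
$$

The real coordinates of $B_\tau-\frac{\min(s,\tau)}sB_s$ are uncorrelated with those of $B_s$, and all are jointly Gaussian. Hence $V^\circ$ is independent of $N$.

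Let $p$ be a polynomial in the entries of $w$ and $\bar w$, and let $G=p(V_z)\Phi$. Given $V^\circ$, the variable $G$ is a function of $N$. It is a polynomial times $e^{jq}$ with $q$ a real quadratic polynomial, so (3) applies. Its derivative with respect to $\bar N$ is

$$
(\bar\partial p)(V_z)\,\Phi+j\gamma\,G\int_0^z\frac{\min(s,\tau)}{s}\,JV_\tau\,d\tau .
$$

Apply (3) and average over $V^\circ$. For $f(s)=\mathbb E[V_sG]$ and $b=\Gamma\,\mathbb E[(\bar\partial p)(V_z)\Phi]$, the result is

$$
f(s)=v\,\mathbb E[G]+s\,b-M\int_0^z\min(s,\tau)\,f(\tau)\,d\tau . \tag{4}
$$

This also holds, trivially, at $s=0$.

### Step 2. Solve the linear equation

The function $f$ is continuous, since $s\mapsto V_s$ is continuous in $L^2$. Differentiating (4) gives $f'(s)=b-M\int_s^zf(\tau)\,d\tau$. Thus

$$
f''=Mf,\qquad f(0)=v\,\mathbb E[G],\qquad f'(z)=b .
$$

Solving $f''=Mf$ backwards from $s=z$ gives $f(0)=\mathbf Cf(z)-\mathbf Hf'(z)$. Equivalently, $f(z)=\mathbf Sf(0)+\mathbf Tf'(z)$, which says

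$$
\boxed{\;\mathbb E[V_z\,p(V_z)\,\Phi]=\mathbf Sv\;\mathbb E[p(V_z)\,\Phi]+\mathbf T\Gamma\;\mathbb E[(\bar\partial p)(V_z)\,\Phi].\;} \tag{5}
$$

Taking $p=1$ gives $\mathbb E[V_z\Phi]=Z\,\mathbf Sv$. The process $\bar V=\bar v+L\bar B$ has the same form as $V$ and yields the same $\Phi$, so also $\mathbb E[\bar V_z\Phi]=Z\,\mathbf S\bar v$. Taking $p=\bar w_1$ and $p=\bar w_2$ in (5) now gives the two columns of

$$
\mathbb E[V_zV_z^\dagger\Phi]=Z\,\big(\mathbf T\Gamma+(\mathbf Sv)(\mathbf S\bar v)^\top\big). \tag{6}
$$

### Step 3. Find $Z$

Now let $z$ vary. Along each path, $d\Phi/dz=j\gamma\operatorname{tr}(JV_zV_z^\dagger)\,\Phi$. Integrate in $z$, take expectations using (6), and differentiate again. This gives

$$
Z'=j\gamma\big(\operatorname{tr}(J\mathbf T\Gamma)+v^\dagger\mathbf S^\top J\mathbf Sv\big)Z
=\big(-\operatorname{tr}(M\mathbf T)+j\gamma\,v^\dagger J\mathbf S^2v\big)Z .
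$$

Here we used $\mathbf S^\top J=J\mathbf S$, which follows from $M^\top J=JM$. By (2) and Jacobi's formula, $-\operatorname{tr}(M\mathbf T)=(\det\mathbf S)'/\det\mathbf S$ and $\mathbf S^2=\mathbf T'$. At $z=0$ we have $Z=1$, $\mathbf S=I$ and $\mathbf T=0$. Therefore

$$
Z=\det\mathbf S\cdot\exp\big(j\gamma\,v^\dagger J\mathbf Tv\big). \tag{7}
$$

Equations (6) and (7) are the theorem in matrix form.

### Step 4. Read off the $(1,2)$ entry

Suppose $r>0$. Then $M=\mu Q$, where

$$
Q=\frac1r\begin{pmatrix}1&-\rho\\ \rho&-1\end{pmatrix}
$$

has eigenvalues $1$ and $-1$. On the two eigenspaces of $Q$, the matrix $M$ acts as $\mu$ and $-\mu=\bar\mu$. Hence $\mathbf S$ acts as $S$ and $\bar S$, and $\mathbf T$ acts as $T$ and $\bar T$. That is,

$$
\mathbf S=S_RI+jS_IQ,\qquad \mathbf T=T_RI+jT_IQ,\qquad \det\mathbf S=|S|^2 .
$$

Since $Q\Gamma=KrJ$ is diagonal, $(\mathbf T\Gamma)_{12}=K\rho\,T_R$. The other terms are

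$$
\begin{aligned}
(\mathbf Sv)_1&=S_Rx+j\frac{S_I}{r}(x-\rho y),\\
(\mathbf S\bar v)_2&=S_R\bar y-j\frac{S_I}{r}(\bar y-\rho\bar x),\\
v^\dagger J\mathbf Tv&=T_R\big(|x|^2-|y|^2\big)+j\frac{T_I}{r}\big(|x|^2+|y|^2-2\rho\operatorname{Re}(x\bar y)\big).
\end{aligned}
$$

Substituting these into (6) and (7) gives (1).

Finally, (6) and (7) were proved for all $\rho\in[-1,1]$, and they show that $A(t,t')$ is continuous in $\rho$. So (1) holds at $\rho=\pm1$ as a limit. The stated limiting values follow from $S=1-\mu z^2/2+O(|\mu|^2)$ and $T=z-\mu z^3/3+O(|\mu|^2)$. $\blacksquare$

## 4. A by-product: all joint moments

Kramer [1, App. E] defines the general two-sample moments and evaluates the autocorrelation. Identity (5) gives all of them, for any number of samples.

Take times $t_1,\dots,t_n$ whose noises are jointly Wiener. That is, the vector with entries $u_0(t_i)+\sqrt K\,W(s,t_i)$ equals $V_s=v+LB_s$, where $L$ is a real $n\times n$ matrix and $B$ has $n$ independent standard complex Wiener components.

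Fix indices $a_1,\dots,a_m$ and $b_1,\dots,b_\ell$ in $\{1,\dots,n\}$, with repetitions allowed. Let $J$ be the diagonal matrix with

$$
J_{ii}=\#\{\alpha:a_\alpha=i\}-\#\{\beta:b_\beta=i\}.
$$

Define $\Gamma=LL^\top$, $M$, $\mathbf S$, $\mathbf T$ and $\Phi$ as before.

**Corollary.** *With $Z$ given by (7),*

$$
\mathbb E\Big[\prod_{\alpha=1}^mU(z,t_{a_\alpha})\prod_{\beta=1}^\ell\overline{U(z,t_{b_\beta})}\Big]
=Z\sum_\pi\ \prod_{(\alpha,\beta)\in\pi}(\mathbf T\Gamma)_{a_\alpha b_\beta}\prod_{\alpha\text{ unmatched}}(\mathbf Sv)_{a_\alpha}\prod_{\beta\text{ unmatched}}(\mathbf S\bar v)_{b_\beta},
$$

*where $\pi$ runs over all partial matchings between $\{1,\dots,m\}$ and $\{1,\dots,\ell\}$, including the empty one.*

*Proof.* The matrix $\Gamma J$ has the same eigenvalues as the real symmetric matrix $L^\top JL$. So the eigenvalues of $M$ again lie on the imaginary axis, and $\mathbf C$ is invertible. Steps 1–3 then hold unchanged in dimension $n$.

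The moment in question is $\mathbb E\big[\prod_\alpha(V_z)_{a_\alpha}\prod_\beta(\bar V_z)_{b_\beta}\,\Phi\big]$. Use (5) to remove the unconjugated factors one at a time. Each is either replaced by $(\mathbf Sv)_{a_\alpha}$, or removed together with one conjugated factor, the pair contributing $(\mathbf T\Gamma)_{a_\alpha b_\beta}$.

When only conjugated factors remain, apply (5) to the process $\bar V$. The derivative term now vanishes, so each remaining factor is replaced by $(\mathbf S\bar v)_{b_\beta}$. What is left is $\mathbb E[\Phi]=Z$. $\blacksquare$

For $n=1$ and $\ell=0$, the corollary gives $\mathbb E[U^m]=x^mS^{m+1}e^{j\gamma m|x|^2T}$, with $S$ and $T$ evaluated at $\mu=-j\gamma mK$. This is Mecozzi's one-sample formula [4], as stated in [1, App. D].
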